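\documentclass[aps,12pt,pre]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Approach of Partition Function Zeros to the Spinodal in
Long-Range Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The zeros of the metastable partition function of Ising models with
interaction range $R$ are located by rigorous estimates that are uniform
in the volume. In large systems the number of zeros per spin within a
distance $r$ of the spinodal field is of order $r^{3/2}$, down to
$r\sim R^{-2}\ln^2R$ in two dimensions and $r\sim R^{-d}\ln R$ for
$d\ge3$. If the interaction is constant on pairs of cells, no zero lies
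within $cR^{-d}$ of the real temperature/field plane, so that these
exponents are exact, and the leading zero converges to the spinodal.
\end{abstract}

\maketitle

\section{\label{sec1}Introduction}

In mean-field theory the metastable state of an Ising ferromagnet ends at
a spinodal, where the magnetization has a square-root singularity. For a
large but finite interaction range $R$, simulations show a rounded
singularity known as a pseudospinodal~\cite{hks}. The theory of Yang and
Lee~\cite{yl} suggests that this rounding is due to zeros of a partition
function that lie close to the real axis.

Gulbahce, Gould, and Klein~\cite{ggk} tested this idea numerically. They
kept only the metastable configurations in the partition function and
measured the distance $D$ of the leading zero from the real
temperature/field plane. Monte Carlo histograms for the two-dimensional
Domb-Dalton model~\cite{dd} gave $D\propto R^{-1.8\pm0.3}$. They explained
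this result by holding the Ginzburg parameter fixed, a heuristic argument
that gives $D\propto R^{-4d/(6-d)}$ in $d$ dimensions.

The rigorous work on restricted partition functions concerns other
questions. Penrose and Lebowitz~\cite{pl} described the metastable state
by constraining the density in cells. Bovier and Zahradn\'{\i}k~\cite{bz}
constrained the neighborhood of each spin. Friedli and Pfister~\cite{fp}
showed that at low temperatures such a restricted free energy is analytic
near zero field, although the full free energy is not. Complex spinodal
singularities have been studied nonrigorously in field
theory~\cite{fz,ams}. We know of no earlier theorem on the zeros near the
spinodal for finite $R$.

Here we prove that the zeros approach the spinodal in every dimension, at
every temperature below the mean-field critical temperature, and uniformly
in the volume. We also count them. These results hold for the Domb-Dalton
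model and for a box model, in which the same interaction is made constant
on pairs of cells, in the spirit of Refs.~\cite{grn,hjlp}. For the box
model we prove a matching lower bound, so that $D=R^{-d+o(1)}$ for
$d\ge2$. This result confirms the exponent proposed in Ref.~\cite{ggk} for
$d=2$. It differs from the Ginzburg estimate for $d=3$, 4, and 5.

The models and results are stated in Sec.~\ref{sec2}. In Sec.~\ref{sec3}
we estimate the magnetization in a real field, and in Sec.~\ref{sec4} we
use this estimate to count the zeros. Section~\ref{sec5} excludes zeros
away from the spinodal, and Sec.~\ref{sec6} gives the lower bound on $D$.

\section{\label{sec2}Long-range Ising models in the metastable state}

We place spins $\sigma_x=\pm1$ on a $d$-dimensional torus with $N=L^d$
sites and $L\ge4R$. The torus is divided into cubic cells $Q$ of side
$\ell$, each with $n=\ell^d$ sites and magnetization per spin $m_Q$. We
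assume that $\ell\le R\le K\ell$ with $K$ fixed. The couplings are
\begin{equation}
J_{xy}=q^{-1}{\bf 1}\{|x-y|\le R\}\ \ \mbox{(Domb-Dalton)},\qquad
J_{xy}=q^{-1}{\bf 1}\{|c_x-c_y|\le R\}\ \ \mbox{(box)},
\end{equation}
where $c_x$ is the center of the cell that contains $x$, and $q$ is fixed
by $\sum_yJ_{xy}=1$. Both $q$ and $n$ are of order $R^d$. The diagonal
terms only add a constant to the energy.

In these units the mean-field critical point is $\beta=1$. We fix
$\beta>1$; the temperature used in Ref.~\cite{ggk} corresponds to
$\beta=9/4$. With $b=\beta h$, the mean-field spinodal of the positively
magnetized state is given by
\begin{equation}
m_s=\sqrt{1-1/\beta},\qquad \theta_s=\tanh^{-1}m_s,\qquad
b_s=\theta_s-\beta m_s .
\end{equation}

For the infinite-range model the sum over states was cut off in
Ref.~\cite{ggk} at the inflection point $m_s$ of the free energy. For
finite $R$ the cutoff must be local, because otherwise a large system
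contains droplets of the stable phase. We take
\begin{equation}
\Omega=\{\sigma:(W\sigma)_x\ge m_s\ \mbox{for all }x\},
\end{equation}
where $W=J$ in the Domb-Dalton model and $W$ is the average over the cell
in the box model. These are restrictions of the types used in
Refs.~\cite{bz} and \cite{pl}, respectively. In both models $W$ is a
symmetric stochastic matrix, $(J\sigma)_x\ge m_s$ on $\Omega$, and all
sites are equivalent by symmetry. The restricted partition function is
\begin{equation}
Z(\beta+i\gamma,b)=\sum_{\sigma\in\Omega}
\exp\Big[\frac{\beta+i\gamma}{2}\sum_{x,y}J_{xy}\sigma_x\sigma_y
+b\sum_x\sigma_x\Big].
\end{equation}
As in Ref.~\cite{ggk} we hold $\beta$ fixed, vary the real number $\gamma$
and the complex number $b$, and let $D$ be the smallest value of
$[\gamma^2+(\im b)^2]^{1/2}$ at a zero of $Z$. A zero that attains $D$ is
called leading.

The positive constants $c$ and $C$ may change from line to line. They
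depend on $d$, $\beta$, and $K$, but never on $R$ or $L$, and $R$ is
always assumed to be sufficiently large. The width of the pseudospinodal
region will be bounded by
\begin{equation}
\label{eq:eps}
\eps=\Big(\frac{\ln R}{N}\Big)^{2/3}+\eps_d,\qquad
\eps_d=\begin{cases}(R^{-1}\ln R)^{4/5},&d=1,\\
R^{-2}\ln^2R,&d=2,\\ R^{-d}\ln R,&d\ge3.\end{cases}
\end{equation}

\begin{theorem}\label{th1}
Let ${\cal N}(r)$ be the number of zeros of $b\mapsto Z(\beta,b)$ with
$|b-b_s|<r$, counted with multiplicity. In both models there are constants
$A$ and $r_0>0$ such that
\begin{equation}
cNr^{3/2}\le{\cal N}(r)\le CNr^{3/2}\qquad\mbox{for }A\eps\le r\le r_0 .
\end{equation}
In particular, $D\le A\eps$.
\end{theorem}

\begin{theorem}\label{th2}
Fix $\rho>0$, and let $R\ge R_0(\rho)$ and $|\gamma|+|\im b|\le R^{-3d/5}$.
Then $Z(\beta+i\gamma,b)\ne0$ in both models if $\re b\ge b_s+\rho$, and
in the box model also if $\re b\le b_s-\rho$.
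\end{theorem}

\begin{theorem}\label{th3}
In the box model $Z(\beta+i\gamma,b)\ne0$ whenever
$|\gamma|+|\im b|\le cR^{-d}$.
\end{theorem}

Because $\eps=o(R^{-3d/5})$, Theorems~\ref{th1} and \ref{th2} imply that
every leading zero of the box model tends to the spinodal $(\beta,b_s)$ as
$R\to\infty$, uniformly in $L$. For $L\ge R^{3/2}$, Theorems~\ref{th1} and
\ref{th3} give for this model
\begin{equation}
\label{eq:main}
cR^{-2}\le D\le CR^{-2}\ln^2R\quad(d=2),\qquad
cR^{-d}\le D\le CR^{-d}\ln R\quad(d\ge3).
\end{equation}

\section{\label{sec3}The magnetization near the spinodal: Dynamical
approach}

In this section $\gamma=0$ and $t=b-b_s$ is real. Let
$\psi(t)=\E\sigma_x-m_s$, where $\E$ is the average in the restricted
ensemble. The function $\psi$ is nonnegative and nondecreasing.

\begin{lemma}\label{lem1}
There are constants $A_0$ and $t_0>0$ such that
$c\sqrt t\le\psi(t)\le C\sqrt t$ for $A_0\eps\le t\le t_0$.
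\end{lemma}

The cutoff can only push the magnetization up. We use this fact to show
that the system stays away from the cutoff, after which the upper bound
follows from concavity. The noise is removed by subtracting the solution
of a linear equation, a device due to Da Prato and Debussche~\cite{dpd}
and applied to long-range Ising dynamics by Mourrat and Weber~\cite{mw}.

\medskip
\pf Let $u_x=(J\sigma)_x-m_s\ge0$ and
$\phi(u)=\tanh(\theta_s+t+\beta u)-m_s$. Call $x$ blocked if setting
$\sigma_x=-1$ takes $\sigma$ out of $\Omega$. The mean $p_x$ of $\sigma_x$
given the other spins equals 1 if $x$ is blocked, and equals
$\tanh(b+\beta\sum_{y\ne x}J_{xy}\sigma_y)$ otherwise. Hence
\begin{equation}
\label{eq:p}
-\beta/q\le p_x-m_s-\phi(u_x)\le\beta/q+2\,{\bf 1}\{x\mbox{ blocked}\}.
\end{equation}
The function $\phi$ is increasing and concave for $u\ge0$, and for
$u=O(\sqrt t)$,
\begin{equation}
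\label{eq:taylor}
\phi(u)-u=t/\beta-\beta m_su^2+O(t^{3/2}).
\end{equation}
Put $u_0=\sqrt{t/m_s}/(2\beta)$. Because $t$ is small and
$t\ge cA_0q^{-1}\ln R$, Eqs.~(\ref{eq:p}) and (\ref{eq:taylor}) give
\begin{equation}
\label{eq:drift}
p_x-m_s\ge\min(u_x,u_0)+t/(2\beta).
\end{equation}

Now run the stationary heat bath dynamics on $\Omega$ for all times
$s\in\mathbb R$, updating each spin at unit rate. Then
$d\sigma_x=(p_x-\sigma_x)\,ds+dM_x$. The martingales $M_x$ have jumps of
size at most 2, no common jumps, and predictable quadratic variation at
most $4\,ds$. Let $\mu=t/(\beta u_0)$, which is of order $\sqrt t$, and let
$H=1-(1-\mu)J$. Define the stationary process
\begin{equation}
Y(s)=\int_{-\infty}^se^{-(s-s')H}J\,dM(s'),\qquad dY=-HY\,ds+J\,dM .
\end{equation}

We first bound $Y$. The entries of $e^{-\tau H}J$ are at most $1/q$. Thus
$Y_x(0)$ is the final value of a martingale with jumps at most $2/q$ and
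predictable quadratic variation at most $V=2(J^2H^{-1})_{xx}$. The
eigenvalues of $J$ obey $1-\hat J(k)\ge c\min(1,R^2k^2)$. To see this,
keep only the couplings in a cube inscribed in the ball, or in the box
model only those between adjacent cells. (In the box model $k$ runs over
the Brillouin zone of the lattice of cells, and the other eigenvalues
vanish.) Also $N^{-1}\sum_k\hat J(k)^2=1/q$. We separate $k=0$,
$0<|k|<1/R$, and $|k|\ge1/R$ and find
\begin{equation}
\label{eq:V}
V=\frac2N\sum_k\frac{\hat J(k)^2}{1-(1-\mu)\hat J(k)}
\le\frac{C}{N\mu}+\frac{C}{R^d}\int_{|p|\le1}\frac{d^dp}{\mu+p^2}.
\end{equation}
The integral is of order $\mu^{-1/2}$ for $d=1$, $\ln(1/\mu)$ for $d=2$,
and 1 for $d\ge3$. With the definition (\ref{eq:eps}), the condition
$t\ge A_0\eps$ therefore gives $V\le Ct/(A_0\ln R)$. A martingale with
jumps at most $a$ and predictable quadratic variation at most $V$ exceeds
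$\lambda$ with probability at most
$\exp[-\lambda^2/(2V+2a\lambda)]$~\cite{vdg}. For large $A_0$ we obtain
\begin{equation}
\label{eq:Y}
\Pr(|Y_x|>u_0/4)\le R^{-10d},\qquad \E\Theta_x\le CR^{-5d},
\end{equation}
where $\Theta_x=2|Y_x|\,{\bf 1}\{|Y_x|>u_0/4\}$. The second bound follows
from the first by the Schwarz inequality.

The difference $v=u-Y$ has no jumps and satisfies
$\dot v=J[p-m_s-(1-\mu)Y]-v$. Let $v_0=3u_0/4$. If $|Y_x|\le u_0/4$, then
$\mu|Y_x|\le t/(4\beta)$ and $\min(u_x,u_0)-Y_x\ge\min(v_x,v_0)$. Otherwise
each of these bounds fails by at most $|Y_x|$. Equation~(\ref{eq:drift})
thus yields
\begin{equation}
\dot v\ge J[\min(v,v_0)-\Theta]-v+t/(4\beta).
\end{equation}
In terms of $w_x=\max(v_0-v_x,0)$ we have, for almost every $s$,
\begin{equation}
\dot w_x\le{\bf 1}\{v_x<v_0\}
\big[(Jw)_x-w_x+(J\Theta)_x-t/(4\beta)\big].
\end{equation}
Sum over $x$ and average. The left side vanishes by stationarity, and the
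first two terms on the right have a nonpositive sum because
$\sum_x(Jw)_x=\sum_xw_x$. Hence $\Pr(v_x<v_0)\le4\beta\,\E\Theta_x/t$.
Because $t\ge R^{-d}$, Eq.~(\ref{eq:Y}) gives
\begin{equation}
\label{eq:u}
\Pr(u_x<u_0/2)\le CR^{-4d}.
\end{equation}
Since $\psi=\E u_x$ and $u_x\ge0$, the lower bound follows.

For the upper bound we show that blocking is rare. The equation of motion
gives
\begin{equation}
(W\sigma)(0)-m_s=\int_{-\infty}^0e^{s}\,W[p(s)-m_s]\,ds
+\int_{-\infty}^0e^{s}\,W\,dM(s).
\end{equation}
By Eq.~(\ref{eq:drift}), $p_x-m_s\ge(u_0/2){\bf 1}\{u_x\ge u_0/2\}$. By
Eq.~(\ref{eq:u}) and Markov's inequality, a given component of the first
integral is at least $u_0/4$ except with probability $CR^{-4d}$. The second
integral has jumps and quadratic variation at most $C/q$, and so it is
smaller than $u_0/8$ in magnitude except with probability $R^{-4d}$. A site
$x$ can be blocked only if $(W\sigma)_y-m_s\le C/q$ for one of the at most
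$q$ sites $y$ with $W_{yx}>0$. Therefore
$\Pr(x\mbox{ blocked})\le CR^{-3d}$.

Averaging Eq.~(\ref{eq:p}) and using Jensen's inequality, we obtain
$\psi\le\phi(\psi)+C/q$. The concave function $\phi(u)-u$ is positive at
$u=0$. By Eq.~(\ref{eq:taylor}) it is less than $-2t/\beta$ at $u=4u_0$,
and hence for all larger $u$. Thus $\psi<4u_0$. \eop

\section{\label{sec4}The zeros near the spinodal}

We now prove Theorem~\ref{th1}. For complex $t$ let
\begin{equation}
U(t)=\frac1N\ln\Big|\frac{Z(\beta,b_s+t)}{Z(\beta,b_s)}\Big|-m_s\,\re t .
\end{equation}
Then $U(0)=0$ and $U'=\psi$ on the real axis. The Boltzmann weights are
positive, so $U(t)\le U(\re t)$. For $A_0\eps\le r\le t_0/2$,
Lemma~\ref{lem1} gives
\begin{equation}
\label{eq:Ubound}
U(t)\le2r\psi(2r)\le Cr^{3/2}\qquad(|t|\le2r).
\end{equation}
Jensen's formula on the circle $|t|=2r$ gives
${\cal N}(r)\ln2\le CNr^{3/2}$, which is the upper bound.

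Suppose that the lower bound is false. Then there is a sequence of systems
and radii with $R\to\infty$, $r\to0$, $r/\eps\to\infty$, and
${\cal N}(r)/(Nr^{3/2})\to0$. Let $b_s+rz_i$ be the zeros with $|z_i|<1$,
and define
\begin{equation}
\label{eq:harm}
\tilde U(z)=r^{-3/2}U(rz)-\frac{1}{Nr^{3/2}}\sum_i
\ln\Big|\frac{z-z_i}{1-\bar z_iz}\Big| .
\end{equation}
This function is harmonic in the unit disk and $\tilde U(0)\ge0$. By
Eq.~(\ref{eq:Ubound}) and the maximum principle, $\tilde U\le C$. Harnack's
inequality shows that a subsequence converges locally uniformly to a
harmonic function $\tilde U_\infty$.

Each logarithm in Eq.~(\ref{eq:harm}) has a bounded norm in
$L^1[-\frac12,\frac12]$, uniformly in $z_i$. The second term therefore
tends to zero in this norm. For $-\frac12\le z\le0$ the first term is at
most $r^{-1/2}\psi(A_0\eps)\le C(\eps/r)^{1/2}$ in magnitude. For
$0<z\le\frac12$ it is at least $cz^{3/2}-o(1)$ by Lemma~\ref{lem1}. Hence
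$\tilde U_\infty$ vanishes on $[-\frac12,0]$ and is positive on
$(0,\frac12]$. This is impossible, because a harmonic function is real
analytic. \eop

\section{\label{sec5}The zeros away from the spinodal}

To prove Theorem~\ref{th2} we expand about the real ensemble with
parameters $\beta$ and $\re b$. We follow Ott's method~\cite{ott} of
building a cluster expansion from a dynamics that forgets its initial
state. Constants in this section may depend on $\rho$, and $t=\re b-b_s$.

Color the cells with a bounded number of colors, so that cells of the same
color are too far apart to affect each other's heat bath updates. A sweep
visits the colors in turn. For $t\ge\rho$ it updates the spins of each cell
one at a time in a fixed order. For $t\le-\rho$, in the box model, we take
the variables to be the $m_Q$ and update each of them in one step. Each
update uses its own uniform random number, through the inverse of the
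conditional distribution function. A sweep preserves the ensemble and
transmits information across a bounded number of cells.

A round consists of $\lceil C_0\ln n\rceil$ sweeps. Divide the torus into
rectangular blocks of cells with sides of order $\ln n$ cells, or into a
single block if it is smaller than this. The output of a round on a block
$B$ includes the cells that interact with $B$. We take the blocks large
enough that this output depends only on the input and the random numbers
in $B$ and the blocks that touch it. Call $B$ good for a round if its
output is the same for every input, and if all $m_Q$ and $(J\sigma)_x$ in
$B$ are then within $n^{-1/2}\ln^2n$ of a number $m_*$ specified below.
Otherwise $B$ is bad.

\begin{lemma}\label{lem2}
If $C_0$ is large enough, a block is bad with probability at most $1/n$.
\end{lemma}

\pf The output depends on at most $n(\ln n)^C$ updates. We consider only
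these updates, and may discard events of probability $O(n^{-5})$ for each
of them.

Let $t\ge\rho$ and $\theta_\rho=\theta_s+\rho/2$. On $\Omega$ the field
$\theta_x=\re b+\beta\sum_{y\ne x}J_{xy}\sigma_y$ is at least
$\theta_\rho$. For every input, each updated spin is therefore bounded
below by an independent $\pm1$ variable with mean $\tanh\theta_\rho>m_s$.
By Hoeffding's inequality, no site is blocked after the first sweep, apart
from discarded events. From then on the dynamics agrees with the
unrestricted dynamics in which an updated spin has mean
$\tanh\max(\theta_x,\theta_\rho)$.

The latter dynamics preserves order. The mean of an updated spin is a
Lipschitz function of $\sum_{y\ne x}J_{xy}\sigma_y$ with constant
$\lambda=\beta/\cosh^2\theta_\rho<1$. Start two copies from all plus and
all minus spins. The largest expected difference of their spins decreases
by a factor $\lambda$ in each sweep, and so it is below $n^{-5}$ at the end
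of the round. The output is thus independent of the input.

Let $m_*$ be the solution of $m=\tanh\max(\re b+\beta m,\theta_\rho)$.
Once every spin has been updated, each $(J\sigma)_x$ or $m_Q$ is the
corresponding average of the conditional means at the last updates, plus a
martingale with increments at most $C/q$. By Azuma's inequality the
martingale is at most $n^{-1/2}\ln n$ in magnitude. The largest deviation
$e_j$ of these averages from $m_*$ during sweep $j\ge2$ of the plus copy
therefore obeys $e_j\le\lambda\max(e_j,e_{j-1})+Cn^{-1/2}\ln n$. At the end
of the round $e_j\le Cn^{-1/2}\ln n$.

Now let $t\le-\rho$ in the box model, and put $m_*=m_s$. Let $a$ be the
mean magnetization of the other cells that interact with $Q$. The
conditional weight of $m=m_Q$ is a binomial coefficient times
$\exp\{n[\beta\nu m^2/2+(\re b+\beta(1-\nu)a)m]\}$, where $\nu=n/q$. This
dynamics also preserves order. Because $\tanh^{-1}m-\beta m\ge b_s$ for
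$m\ge m_s$, the logarithm of the ratio of the weights at $m+2/n$ and $m$ is
at most
\begin{equation}
2[t+\beta(1-\nu)(a-m)]+C/n .
\end{equation}
This is less than $-\rho$ if $m\ge a-\rho/(3\beta)$. Apart from discarded
events, the new value is at most
$\max[m_s,a-\rho/(3\beta)]+n^{-1}\ln^2n$. After a bounded number of sweeps
the maximal copy therefore remains within $n^{-1}\ln^2n$ of $m_s$. For such
values of $a$ all the ratios are below $e^{-\rho}$. Hence
${\rm Var}\,m\le C/n^2$ and
$d\,\E m/da=n\beta(1-\nu){\rm Var}\,m\le C/n$. After a few more sweeps the
expected difference between the maximal and minimal copies is $O(n^{-4})$.
A nonzero difference is at least $2/n$, so the copies agree on the block
except with probability $o(1/n)$. \eop

We can write
$Z(\beta+i\gamma,b)/Z(\beta,\re b)=e^{i\chi}\,\E\prod_B(1+f_B)$, where
$\chi$ is real and
\begin{equation}
1+f_B=\exp\Big\{i\sum_{x\in B}\Big[\frac\gamma2
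\big(\sigma_x(J\sigma)_x-m_*^2\big)+(\sigma_x-m_*)\,\im b\Big]\Big\}.
\end{equation}
We sample $\sigma$ from the stationary dynamics and number the rounds
$j=0,1,\ldots$ backward in time. We always have $|f_B|\le2$. If $B$ is good
for round 0, then
$|f_B|\le n^{-3/5}\,n^{1/2}(\ln n)^C\le n^{-1/20}$.

For a set $S$ of blocks, let $\Gamma(S)$ be the smallest set of pairs
$(B,j)$ that contains $S\times\{0\}$ and has the following property. If
$(B,j)\in\Gamma(S)$ is bad, then $(B',j+1)\in\Gamma(S)$ for every $B'$ that
equals or touches $B$. This set is almost surely finite because $3^d/n<1$.
Call two pairs linked if their rounds differ by at most 1 and their blocks
are at most two steps apart. For a connected set $\Gamma$ whose slice at
$j=0$ is $S\ne\emptyset$, define
\begin{equation}
w(\Gamma)=\E\Big[{\bf 1}\{\Gamma(S)=\Gamma\}\prod_{B\in S}f_B\Big].
\end{equation}
The quantity being averaged depends only on the random numbers of the pairs
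in $\Gamma$ and of the blocks that touch them in the same round. We expand
$\prod_B(1+f_B)$ and split $\Gamma(S)$ into its components. By
independence, $\E\prod_B(1+f_B)$ is the sum of $\prod_iw(\Gamma_i)$ over
all collections of mutually unlinked connected sets.

If $\Gamma$ contains $k$ bad pairs and $k'$ good pairs with $j=0$, then
$|\Gamma|\le k'+(3^d+1)k$. Among any $k$ pairs, at least $k/5^d$ are good
or bad independently. Summing over the choice of the bad pairs, we find
$|w(\Gamma)|\le(4n^{-c})^{|\Gamma|}$. There are at most $C^k$ connected
sets of size $k$ that contain a given pair. For large $n$ the weights are
therefore summable, and
$\sum_{\Gamma'}|w(\Gamma')|e^{|\Gamma'|}\le|\Gamma|$, where the sum is over
the sets $\Gamma'$ that meet or are linked to $\Gamma$. Under this
condition the theorem of Koteck\'y and Preiss~\cite{kp} states that the sum
over collections is the exponential of a convergent series. It is thus
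nonzero, which proves Theorem~\ref{th2}. \eop

\section{\label{sec6}The box model: Analytical approach}

The preceding expansion fails at the spinodal, where the correlation length
is much larger than $R$. We instead reduce Theorem~\ref{th3} to an estimate
for a single cell. The reduction is a complex contraction condition,
similar in purpose to those used with tree recursions~\cite{ss}. We prove
it by following the Gaussian (Polchinski) flow and its associated
martingale, which are reviewed for real fields in Ref.~\cite{bbd}.

\begin{lemma}\label{lem3}
Let $X$ be a real centered Gaussian vector whose covariance $S$ satisfies
$\sum_j|S_{ij}|\le1$ for all $i$. Let $F$ be a finite sum of exponentials
with no zeros in the strip $|\im z|\le a$. Suppose that in this strip
$|F'/F|\le C_F$ and $|\im(F'/F)|\le a'$, where $a'<a$. Then
$\E\prod_iF(X_i)\ne0$.
\end{lemma}

\pf Fix $a''$ with $a'<a''<a$. For $0\le s\le1$ define
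\begin{equation}
\Xi_s(z)=\E\prod_iF(z_i+\sqrt s\,X_i),\qquad
{\cal T}_s=\{z:\max_i|\im z_i|<a-sa''\},
\end{equation}
and $G_s=\nabla\ln\Xi_s$. We claim that on ${\cal T}_s$ the function
$\Xi_s$ has no zeros, $|G_{s,i}|\le C_F$, and $|\im G_{s,i}|\le a'$. The
claim holds for $s=0$, and for $s=1$ it implies the lemma. We assume it for
$s$ and prove it for $s+\tau$, where $\tau\le\tau_0$ and $\tau_0>0$ does
not depend on $s$.

Real translations preserve ${\cal T}_s$. For $z\in{\cal T}_s$ the ratio
$\varrho=\Xi_s(z+\sqrt\tau X)/\Xi_s(z)$ therefore obeys
$|\varrho-1|\le\exp(C_F\sqrt\tau\sum_i|X_i|)-1$. Thus $\E|\varrho-1|\to0$
as $\tau\to0$, uniformly in $z$ and $s$. We have
\begin{equation}
\Xi_{s+\tau}(z)=\Xi_s(z)\,\E\varrho,\qquad
G_{s+\tau}(z)=\E[\varrho\,G_s(z+\sqrt\tau X)]/\E\varrho .
\end{equation}
If $\tau_0$ is small enough, it follows that on ${\cal T}_s$ and for all
$\tau\le\tau_0$,
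\begin{equation}
\label{eq:apriori}
\Xi_{s+\tau}\ne0,\qquad|G_{s+\tau,i}|\le C_F+1,\qquad
|\im G_{s+\tau,i}|\le a''.
\end{equation}

To recover the original bounds, let $z\in{\cal T}_{s+\tau}$ and solve
\begin{equation}
d\zeta_r=S\,G_{s+\tau-r}(\zeta_r)\,dr+d{\cal B}_r,\qquad\zeta_0=z,
\end{equation}
where ${\cal B}$ is a real Brownian motion with covariance $S$. The noise
does not change $\im\zeta$. By Eq.~(\ref{eq:apriori}) each component of
$\im\zeta$ moves with speed at most $a''$, and the drift is bounded. The
solution therefore exists and stays in ${\cal T}_s$ for $0\le r\le\tau$.
The heat equation for $\Xi$ gives
\begin{equation}
\partial_sG_i=\sum_{j,k}S_{jk}\big(\tfrac12\partial_j\partial_kG_i
+G_j\partial_kG_i\big).
\end{equation}
By It\^o's formula $G_{s+\tau-r}(\zeta_r)$ is a local martingale, and it is
bounded. Hence $G_{s+\tau}(z)=\E G_s(\zeta_\tau)$. An average with positive
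weights preserves both bounds, which proves the claim. \eop

We apply this lemma to the cell magnetizations. Let
$\tilde\beta=\beta+i\gamma$, let $\bar J_{QQ'}=nJ_{xy}$ for $x\in Q$ and
$y\in Q'$, and let $S=(1+\bar J)/2$. The matrix $S$ is stochastic and
positive semidefinite. The interaction term in the exponent of $Z$ equals
$n\tilde\beta\,m\cdot Sm-n\tilde\beta\sum_Qm_Q^2/2$. The
Hubbard-Stratonovich transformation then gives
\begin{equation}
\label{eq:HS}
Z=\E\prod_Q\Phi(b+\omega X_Q),\qquad
\Phi(\zeta)=\sum_{k=k_0}^n\binom nk e^{-n\tilde\beta m^2/2+n\zeta m}.
\end{equation}
Here $\omega=(2\tilde\beta/n)^{1/2}$, $m=2k/n-1$, and $k_0$ is the smallest
$k$ for which $m\ge m_s$. Let ${\cal M}=\Phi'/(n\Phi)$ and
$\alpha=(n\ln n)^{-1/2}/20$.

\begin{lemma}\label{lem4}
There are constants $\kappa,c_1>0$ with the following property. If
$|\gamma|\le\kappa/n$, $\zeta=x+iy$, and $|y|\le\alpha+\kappa(1+|x|)/n$,
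then $\Phi(\zeta)\ne0$, $|{\cal M}(\zeta)|\le2$, and
$2\beta|\im{\cal M}(\zeta)|\le\alpha-c_1/n$.
\end{lemma}

The small gain $c_1/n$ has two sources. If the magnetization of the cell is
well above $m_s$, its susceptibility is less than the spinodal value. If it
is close to $m_s$, the cutoff suppresses its fluctuations.

\medskip
\pf Let $\pi(k)$ be the probability distribution proportional to the moduli
of the terms of $\Phi$. Let $k^*$ be a mode of $\pi$ and $m^*=2k^*/n-1$.
For $k_0<k\le n$,
\begin{equation}
\label{eq:Delta}
\Delta(k)\equiv\ln\frac{\pi(k-1)}{\pi(k)}
=\ln\frac{k}{n-k+1}+2\beta\Big(m-\frac1n\Big)-2x .
\end{equation}
If $|x|\ge5\ln n$, one endpoint carries all but $O(n^{-9})$ of the
probability, and the lemma follows for any $y$. We may thus assume that
$|x|<5\ln n$. From Eq.~(\ref{eq:Delta}),
\begin{equation}
\label{eq:curv}
\Delta(k+1)-\Delta(k)=\ln\Big(1+\frac1k\Big)
+\ln\Big(1+\frac1{n-k}\Big)+\frac{4\beta}n\ge\frac4n .
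\end{equation}
Log-concavity gives, for $j\ge0$,
\begin{equation}
\label{eq:tail}
\Pr[\pm(k-k^*)\ge j]\le\pi(k^*\pm j)/\pi(k^*)\le e^{-2j(j-1)/n}.
\end{equation}
Hence $\pi(k^*)\ge c/\sqrt n$, and the window
$I=\{k_0\le k\le n:|k-k^*|\le2\sqrt{n\ln n}\}$ carries all but $n^{-7}$ of
the probability.

Up to a constant, the phase of the $k$th term of $\Phi$ is
$2(y-\gamma m^*)(k-k^*)-2\gamma(k-k^*)^2/n$. On $I$ the first part is at
most $1/4$ in magnitude and the second is $O(n^{-1}\ln n)$. Thus
$\Phi\ne0$ and $|{\cal M}|\le2$. Dropping the second part changes
${\cal M}-m^*$ by $O[(n^{-1}\ln n)^{3/2}]=o(1/n)$. We drop it and write $y$
for $y-\gamma m^*$. By complex conjugation we may take
$0\le y\le\alpha+\kappa(2+|x|)/n$.

It remains to estimate $\im\langle m\rangle$, where
$\langle f\rangle=\E[f(k)e^{2iyk}]/\E e^{2iyk}$ and $\E$ now refers to
$\pi$. If $k'$ is an independent copy of $k$ and $f$ is real, then
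\begin{equation}
\label{eq:pair}
\re\langle f\rangle=\frac{\E[f(k)\cos2y(k-k')]}{\cal C},\qquad
\im\langle f\rangle=\frac{\E[(f(k)-f(k'))\sin2y(k-k')]}{2{\cal C}},
\end{equation}
where ${\cal C}=\E\cos2y(k-k')$ lies in $[3/4,1]$. For $k,k'\in I$ the
angle is at most $1/2$ in magnitude. In particular
$\im\langle m\rangle\ge-O(n^{-7})$, so only an upper bound is needed.

Let $\eta>0$ be small, and consider first two cases in which the variance
of $k$ is small. If $m^*\ge1-\eta$, the increments (\ref{eq:curv}) exceed
$1/(\eta n)$ on $I$. If $k^*=k_0$ and $\Delta(k_0+1)\ge(\eta n)^{-1/2}$,
then $\pi$ decays at least at this exponential rate. In both cases the
first inequality in Eq.~(\ref{eq:tail}) gives ${\rm Var}\,k\le C\eta n$. We
fix $\eta$ so that ${\rm Var}\,k\le n/(32\beta)$. Equation~(\ref{eq:pair})
then gives $2\beta\,\im\langle m\rangle\le y/3$, which is sufficient.

In the remaining case $m^*<1-\eta$ and $0\le\Delta(k^*+1)\le C/\sqrt n$.
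Equation~(\ref{eq:Delta}) shows that $x$ is bounded, so that
$y\le\alpha+C\kappa/n$. On $I$ we have $|\Delta|\le C\sqrt{\ln n/n}$.
Because $1/(1-m_s^2)=\beta$, we also have
\begin{equation}
\label{eq:curv2}
\frac Cn\ge\Delta(k+1)-\Delta(k)
=\frac4n\Big(\frac1{1-m^2}+\beta\Big)+O(n^{-2})
\ge\frac{8\beta}n+\frac{c(k-k_0)-C}{n^2}.
\end{equation}

We next use a summation by parts of the kind that underlies Stein's
method~\cite{stein}. Let $g(k)=1/(1+e^{-\Delta(k)})$, with $g(k_0)=0$ and
$g(n+1)=1$. The function $g$ is increasing, and
$\pi(k)g(k)=\pi(k-1)[1-g(k)]$ for $k_0\le k\le n+1$. Multiply this identity
by $e^{iy(2k-1)}$ and sum over $k$. With $T(k)=g(k)+g(k+1)-1$ the result is
\begin{equation}
\langle T\rangle=i\tan y\,\big[1-\langle g(k+1)-g(k)\rangle\big].
\end{equation}
By Eq.~(\ref{eq:pair}), $\re\langle g(k+1)-g(k)\rangle\ge-O(n^{-7})$. Hence
\begin{equation}
\label{eq:stein}
\im\langle T\rangle\le y+o(1/n).
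\end{equation}

On $I$ we have $dg/d\Delta=1/4-O(n^{-1}\ln n)$. If $k_0\in I$, then $g$
jumps from 0 to $1/2+o(1)$ at the cutoff. Since
$T(k+1)-T(k)=g(k+2)-g(k)$, Eq.~(\ref{eq:curv2}) allows us to write
\begin{equation}
\label{eq:T1}
T=2\beta\Big(1-\frac{C\ln n}n\Big)m+T_1,\qquad
T_1(k+1)-T_1(k)\ge\frac{c(k-k_0)}{n^2}+\frac13{\bf 1}\{k=k_0\}
\end{equation}
for $k\in I$, where $T_1$ is bounded. Every pair in $I$ contributes
nonnegatively to $\im\langle T_1\rangle$ in Eq.~(\ref{eq:pair}), and so
\begin{equation}
\label{eq:gain}
\im\langle T_1\rangle\ge\frac y2\,
\E\big[(T_1(k)-T_1(k'))(k-k')\,{\bf 1}\{k,k'\in I\}\big]-O(n^{-7}).
\end{equation}

For $k^*\le k\le k^*+\sqrt n$ we have $|\Delta(k+1)|\le C/\sqrt n$, and
hence $\pi(k)\ge c/\sqrt n$. Let $I_1$ and $I_3$ be the lower and upper
thirds of this interval, and let $\delta>0$ be small. If
$k^*-k_0\ge\delta\sqrt{n\ln n}$, the pairs $k\in I_3$, $k'\in I_1$
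contribute at least $c\delta\sqrt{\ln n/n}$ to the average in
Eq.~(\ref{eq:gain}). Otherwise Eq.~(\ref{eq:curv2}) gives
$\pi(k_0)\ge cn^{-1/2-C\delta^2}$, and the pairs $k\in I_3$, $k'=k_0$
contribute at least $cn^{-C\delta^2}$. We fix $\delta$ so that
$C\delta^2\le1/4$. In either case the average is at least
$c\sqrt{\ln n/n}$.

Equations~(\ref{eq:stein})--(\ref{eq:gain}) now give
\begin{equation}
2\beta\,\im\langle m\rangle\le y\big(1-c\sqrt{\ln n/n}\big)+o(1/n)
\le\alpha-\frac{c}{20n}+\frac{C\kappa}n+o(1/n).
\end{equation}
The constants $c$ and $C$ do not depend on $\kappa\le1$. A small enough
$\kappa$ completes the proof. \eop

We can now prove Theorem~\ref{th3}. By Theorem~\ref{th2} we may assume that
$|\re b-b_s|\le1$. Let $|\gamma|+|\im b|\le\kappa'/n$, and take
$F(z)=\Phi(b+\omega z)$ and $a=\alpha/|\omega|$ in Lemma~\ref{lem3}. Note
that $|\arg\omega|\le|\gamma|$. For $|\im z|\le a$, the point
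$\zeta=b+\omega z$ therefore satisfies
$|\im\zeta|\le\alpha+C\kappa'(1+|\re\zeta|)/n$. Lemma~\ref{lem4} applies if
$\kappa'$ is small. It shows that $F\ne0$, that $F'/F=n\omega{\cal M}$ is
bounded, and that
\begin{equation}
|\omega|\,|\im(F'/F)|\le2\beta|\im{\cal M}|+C\kappa'/n
\le\alpha-c_1/(2n).
\end{equation}
The hypotheses of Lemma~\ref{lem3} hold, and $Z\ne0$ by Eq.~(\ref{eq:HS}).
\eop

\section{\label{sec7}Discussion}

We have proved that the zeros of the restricted partition function approach
the spinodal as the interaction range increases, as was proposed in
Ref.~\cite{ggk}. A nonzero fraction of the zeros lies within $A\eps$ of the
spinodal, and their number grows with the same exponent $3/2$ as the
singular part of the mean-field free energy. In the box model the zeros
stay a distance of order at least $R^{-d}$ from the real plane however
large the system is. The rounding of the spinodal is therefore an effect of
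the finite range that persists in the thermodynamic limit.

The bound $\eps$ agrees up to logarithms with the Ginzburg estimate for
$d=1$ and 2. Its first term reproduces the $N^{-2/3}$ scaling found in
Ref.~\cite{ggk} for the infinite-range model. For $d=3$, 4, and 5 the
Ginzburg estimate would place zeros inside the region that
Theorem~\ref{th3} excludes; for example, it gives $R^{-4}$ rather than
$R^{-3}$ for $d=3$. The reason can be seen in Eq.~(\ref{eq:V}). Above two
dimensions the fluctuations of the local magnetization come mainly from
wavelengths of order $R$, and they reach the cutoff before the long
wavelengths become critical. This conclusion applies to a restriction
imposed on the scale $R$. A restriction on larger cells, or the dynamical
selection of configurations used in the simulations, may give a different
exponent for $d\ge3$.

Some questions remain open. The lower bound on $D$ and the exclusion of
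zeros beyond the spinodal are proved only for the box model. For the
Domb-Dalton model we have the upper bound on $D$, the number of zeros, and
their exclusion on the metastable side. The two sides of
Eq.~(\ref{eq:main}) differ by logarithmic factors, and for $d=1$ our bounds
for large systems, $R^{-1}$ and $(R^{-1}\ln R)^{4/5}$, do not determine the
exponent.

\end{document}
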